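# The Jones polynomials of knots modulo a prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the set of Jones polynomials of knots modulo every prime $p$. A Laurent polynomial over $\mathbf F_p$ occurs if and only if it is the reduction of an integer Laurent polynomial satisfying the five classical identities at roots of unity. We also prove that, for every integer $m\ge2$, infinitely many prime knots have Jones polynomial congruent to $1$ modulo $m$. This solves a problem of Eliahou and Fromentin and answers two questions of Aiello, Baader and Ferretti.

## 1. Introduction

Bigelow [B2] expresses the $\mathfrak{sl}_N$ link polynomials, including the Jones polynomial $V$, as weighted counts of intersection points in a configuration space. The basic question about such a count is how much cancellation it allows. For $V$, this is the subject of two problems of Jones (see [O, §1.1]).

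1. Is there a nontrivial knot $K$ with $V_K=1$?
2. Which Laurent polynomials are Jones polynomials of knots?

We solve the first problem modulo every integer and the second modulo every prime.

### Previous results

Eliahou and Fromentin [EF, Problem 1.1] asked whether, for each $m\ge 2$, some nontrivial knot has $V\equiv1\pmod m$. They constructed examples for $m=2^k$. Pagel [P] showed that an example for $m$ gives examples for all powers of $m$, and so settled $m=3^k$.

Another route, due to Bigelow [B1] and Ito [I], uses the kernel of the four-strand Burau representation. This kernel is nontrivial modulo $2$ and $3$ by Cooper and Long [CL], and modulo $5$ by a computer search of Gibson, Williamson and Yacobi [GWY]. To my knowledge, no nontrivial knot with $V\equiv 1\pmod p$ was known for any prime $p\ge7$.

For the second problem, call $f\in\mathbf Z[t^{\pm1}]$ **admissible** if, for some integer $\nu\ge0$,
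$$f(1)=1,\quad f'(1)=0,\quad f(e^{2\pi i/3})=1,\quad f(i)=\pm1,\quad f(e^{\pi i/3})=\pm(i\sqrt3)^{\nu}.$$
The Jones polynomial of every knot is admissible [J, M, LM]. An admissible polynomial is determined modulo
$$\Phi=(t-1)^2(t^2+t+1)(t^2+1)(t^2-t+1)$$
by its values at $i$ and $e^{\pi i/3}$.

Aiello, Baader and Ferretti [ABF] deduced that Jones polynomials modulo $p$ have density at most $4/p^7$. Using knot tables, they classified those of span at most $8$ for $p=2$. They asked whether $t^{12p}$ is a Jones polynomial modulo each odd prime $p$ (their Question 1), and whether their bound is attained in every degree range for $p=2$ (their Question 2).

### New results

**Theorem A.** *For every integer $m\ge2$, there are infinitely many prime knots $K$ with $V_K\equiv1\pmod m$. If $m$ is a prime power, there is such a knot with unknotting number one and at most $11m+2$ crossings.*

**Theorem B.** *Let $p$ be any prime. For every admissible $f\in\mathbf Z[t^{\pm1}]$, there are infinitely many knots $K$ with $V_K\equiv f\pmod p$. Thus the Jones polynomials of knots modulo $p$ are exactly the reductions of admissible polynomials.*

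**Corollary C.** *If $b-a\ge7$, exactly $N_p\,p^{\,b-a-7}$ Jones polynomials of knots modulo $p$ have all their exponents in $[a,b]$. Here $N_2=8$, $N_3=10$, and $N_p=4\,|\langle-1,3\rangle|$ for $p\ge5$, where $\langle -1,3\rangle\le\mathbf F_p^\times$. Moreover, $t^{12p}$ is a Jones polynomial modulo $p$.*

So Questions 1 and 2 of [ABF] both have the answer yes.

Theorem B fails if $p$ is replaced by $9$. The polynomial $f=1-2(t^3-1)(t-1)(t^2+1)$ is admissible, with $f(e^{\pi i/3})=-3$ and $f(-1)=-15$. A knot with $V\equiv f\pmod 9$ would have $\nu=2$. By [LM], $\nu$ is the dimension of the first $\mathbf F_3$-homology of the double branched cover, so $9$ would divide $V(-1)$, a contradiction.

We do not solve Jones's problems over $\mathbf Z$. Recent preprints announce that the integral four-strand Burau representation is faithful [BBB] and that $V$ detects the unknot [CC]. Nothing here uses or conflicts with either claim.

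### The idea

Braids act on the Kauffman brackets of tangles by invertible matrices. We use operations that are not invertible. Put $s=-t$. A row of $n$ half twists has a normalized bracket $r=s^n$. There is an operation on tangles that fixes the trivial tangle and turns one half twist into four. It therefore multiplies $r-1$ by
$$\lambda=\frac{s^4-1}{s-1}.$$
In characteristic $p$ we have $\lambda^p(s^p-1)=s^{4p}-1$. So applying the operation $p$ times to $p$ half twists imitates $4p$ half twists. This leads to Theorem A.

For Theorem B, we insert twists between many such operations and use the twist numbers as the digits of an expansion.

Linear operations on tangle brackets were used in [EKT] to construct links with trivial Jones polynomial. Looking for a tangle with trivial bracket modulo $m$, and adding copies of it to raise the modulus, are ideas from [EF].

## 2. Tangle calculus

We use the Kauffman bracket [KL], with loop value $\delta=-A^2-A^{-2}$ and value $1$ on a single circle. A diagram of writhe $w$ has $V=(-A^3)^{-w}\langle\,\cdot\,\rangle$, where $t=A^{-4}$. Throughout,
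$$s=-t,\qquad \lambda=(1+s)(1+s^2),\qquad \varphi=1+s+s^2,\qquad \psi=\delta^2-1=1-s-s^{-1}.$$
Note that
$$\delta=-A^2(1-s),\qquad 1-\lambda=-s\varphi,\qquad \varphi=t^2-t+1,\qquad t\psi=t^2+t+1.$$

A *tangle* is a diagram in a disc with four ends. We use Conway's notation.

- $[0]$ is two horizontal arcs, and $[\infty]$ is two vertical arcs.
- $X+Y$ is the horizontal sum, and $X^\rho$ is $X$ rotated by a quarter turn.
- $[n]$ is a row of $n$ half twists, where $\langle[1]\rangle=A^{-1}[0]+A[\infty]$, and $[1/n]=[-n]^\rho$.
- $\operatorname{Num}X$ joins the two top ends and the two bottom ends. $\operatorname{Den}X$ joins the two left ends and the two right ends.

Write $\langle X\rangle=\theta[0]+\eta[\infty]$, and put
$$J=\langle\operatorname{Den}X\rangle=\theta+\delta\eta,\qquad v(X)=(J,\theta).$$
The symbol $\doteq$ means equality up to a common factor $\pm A^k$. Expanding the brackets gives
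$$v(X+Y)=(J_XJ_Y,\ \theta_X\theta_Y),\qquad v([n])\doteq(1,s^n),\tag{1}$$
$$v(X^\rho)=\delta^{-1}(J+\psi\theta,\ J-\theta),\qquad \langle\operatorname{Num}X\rangle=\delta^{-1}(J+\psi\theta).\tag{2}$$
In particular,
$$v([\pm1/2])\doteq(s+s^{-1},\ 1+s^{\pm1}).\tag{3}$$
Every pair $v(X)$ below lies in $\mathbf Z[s^{\pm1}]^2$, up to $\doteq$.

Call $T$ a **unit tangle** if $J_T\doteq1$, and then put $r(T)=\theta_T/J_T$. This is an isotopy invariant of $T$. By (1), $r(T+T')=r(T)r(T')$ and $r([n])=s^n$.

**Lemma 1.** *Suppose a link diagram has bracket $\doteq F$, where $F\in\mathbf Q(t)$, $F(1)=1$ and $F'(1)=0$. Then the link is a knot and its Jones polynomial is $F$.*

*Proof.* A link with $c$ components has $|V(1)|=2^{c-1}$, so $c=1$. Hence $V=\pm t^kF$. The identities $V(1)=1$ and $V'(1)=0$ force $V=F$. ∎

**Lemma 2.** *Let $T$ be a unit tangle such that $r=r(T)$ takes the value $1$ at $t=1$. Then $\operatorname{Num}(T+[\pm1/2])$ is a knot with Jones polynomial $1+\kappa_\pm(r-1)$, where*
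$$\kappa_+=-\frac{1+s^3}{s^2(1-s)},\qquad \kappa_-=\frac{1+s^3}{1-s}.$$

*Proof.* By (1)–(3), the bracket is
$$\doteq\frac{s+s^{-1}+\psi(1+s^{\pm1})r}{1-s}\doteq 1+\kappa_\pm(r-1).$$
Both $\kappa_\pm$ and $r-1$ vanish at $t=1$, so Lemma 1 applies. ∎

## 3. Proof of Theorem A

Define an operation that adds six crossings:
$$L(X)=\Big(\big(X^\rho+[2]\big)^\rho+[1/2]\Big)^\rho+[2].$$

**Lemma 3.** *The link $\operatorname{Den}L(X)$ is isotopic to $\operatorname{Den}X$. If $X$ is a unit tangle, then so is $L(X)$, and*
$$r(L(X))-1=\lambda\,(r(X)-1).$$

*Proof.* Put $Z=X^\rho+[2]$. Removing two kinks turns $\operatorname{Den}L(X)$ into $\operatorname{Num}(Z^\rho+[-2]^\rho)$. As a diagram on the sphere, this is $\operatorname{Num}(Z+[-2])$. Cancelling $[2]$ against $[-2]$ leaves $\operatorname{Num}X^\rho=\operatorname{Den}X$. In particular, $J_{L(X)}$ is $J_X$ times a unit that does not depend on $X$.

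The bracket of $L(X)$ is linear in that of $X$. Hence $r(L(X))=a+b\,r(X)$ for fixed $a,b\in\mathbf Q(A)$. We determine $a$ and $b$ from two inputs.

- If $X=[0]$, then $Z^\rho$ is isotopic to $[0]$. So $L(X)$ is isotopic to $[-2]+[2]=[0]$.
- If $X=[1]$, then $Z^\rho$ is isotopic to $[-1]$. Since $[-1]+[1/2]$ is isotopic to $[-1/2]$, the tangle $L(X)$ is isotopic to $[2]+[2]=[4]$.

Thus $a+b=1$ and $a+bs=s^4$, which gives $b=\lambda$. ∎

For a prime $p$, put
$$T_p=L^p([p])+[-4p].$$
This tangle has $11p$ crossings, and $\operatorname{Den}T_p$ is the unknot. Tracing the strands shows that $T_p$ joins its ends as $[0]$ does. By Lemma 3,
$$r_p:=r(T_p)=s^{-4p}\big(1+\lambda^p(s^p-1)\big).$$
Modulo $p$ we have $\lambda^p(s^p-1)\equiv(\lambda(s-1))^p\equiv s^{4p}-1$. Therefore
$$r_p\equiv1\pmod p,\qquad \frac{dr_p}{ds}\Big|_{s=1}=p(4^p-4)\ne0.\tag{4}$$

### Prime powers

Let $m=p^k$, and let $T$ be the sum of $p^{k-1}$ copies of $T_p$. Then $r(T)=r_p^{\,p^{k-1}}\equiv1\pmod m$. Put
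$$K_m=\operatorname{Num}(T+[1/2]).$$
This diagram has $11m+2$ crossings. Since $1-s$ is not a zero divisor modulo $m$, Lemma 2 gives $V_{K_m}\equiv1\pmod m$. By Lemma 2 and (4),
$$V_{K_m}(-1)=1+2m(4^p-4),$$
so $K_m$ is nontrivial. Changing one crossing of $[1/2]$ turns $K_m$ into the unknot $\operatorname{Den}T$. Thus $K_m$ has unknotting number one, and so it is prime [S].

For example, $K_7$ has a diagram with $79$ crossings and determinant $229321$.

### Arbitrary moduli

Choose $k\ge3$ and primes $p_1,\dots,p_k$, not necessarily distinct, whose product is divisible by $m$.

Howards and Luecke [HL, §6] construct a nontrivial knot $K_*$ with a diagram having $k$ marked crossings, such that changing any nonempty subset of them gives the unknot. Change all of them. Next to each marked crossing, choose a ball $B_i$ that meets the resulting unknot in a copy of $[0]$ with oppositely oriented strands. Choose it so that replacing this $[0]$ by $[2\epsilon_i]$, with $\epsilon_i=\pm1$, changes the crossing back. Making these replacements for any proper subset of the indices gives the unknot. Making all of them gives $K_*$.

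Let $K$ be the knot obtained by inserting $T_{p_i}$ in $B_i$ for every $i$.

**The polynomial.** Let $T$ be any tangle that joins its ends as $[0]$ does and has $\operatorname{Den}T$ unknotted. When inserted in $B_i$, it is oriented as in $\operatorname{Den}T$. Its writhe-normalized bracket therefore has $J=1$ and equals
$$[0]+\eta_i\big([\infty]-\delta[0]\big),\qquad \eta_i=(1-r(T))/\delta.$$
So the Jones polynomial after such insertions is a polynomial in $\eta_1,\dots,\eta_k$ over $\mathbf Z[A^{\pm1}]$, of degree at most one in each variable.

This polynomial equals $1$ at every vertex of the box $\prod_i\{0,(1-s^{2\epsilon_i})/\delta\}$ that has a zero coordinate. Hence it is $1+C\eta_1\cdots\eta_k$ for some $C\in\mathbf Z[A^{\pm1}]$. For the tangle $T_{p_i}$, the value $\eta_i$ is divisible by $p_i$, by (4). Thus $V_K\equiv1\pmod m$.

**Primeness.** We use two standard facts about double branched covers. The cover of a nontrivial knot is not $S^3$ [W]. A two-string tangle whose cover is a solid torus is rational [L].

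Let $M$ be the cover of the complement of the balls $B_i$. It has $k$ boundary tori. For $S\subseteq\{1,\dots,k\}$, let $M(S)$ be the filling corresponding to $[2\epsilon_i]$ for $i\in S$ and to $[0]$ for $i\notin S$. Then $M(S)=S^3$ exactly when $S$ is a proper subset.

We claim that $M$ is irreducible. Since $M\subset S^3$, any sphere in $M$ separates and gives a decomposition $M=M_1\#M_2$. A closed summand is a summand of $S^3$, so it is trivial. Otherwise, the sphere partitions the boundary tori into proper subsets $S_1$ and $S_2$. Since $M(S_j)=S^3$, giving all the tori of $M_j$ their twisted fillings produces $S^3$. Then $M(\{1,\dots,k\})=S^3$, a contradiction. So $M$ is irreducible. It is not a solid torus, so its boundary is incompressible.

The cover $E_i$ of $T_{p_i}$ is a knot exterior in $S^3$, because $\operatorname{Den}T_{p_i}$ is the unknot. If $E_i$ were a solid torus, $T_{p_i}$ would be a rational tangle with unknotted denominator, hence some $[n]$. But (4) shows that $r_{p_i}$ is not a power of $s$. So $E_i$ is irreducible and has incompressible boundary.

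The cover of $K$ is $M\cup E_1\cup\dots\cup E_k$. It is therefore irreducible, and the $k$ gluing tori are incompressible. Thus $K$ is nontrivial and prime.

No two gluing tori are parallel. Otherwise the product region between them would contain a third incompressible torus bounding some $E_i$, which is impossible in $T^2\times I$. Since $k$ can be arbitrarily large, the Kneser–Haken finiteness theorem shows that we obtain infinitely many knots. This proves Theorem A. ∎

## 4. A family of operations

For $j\ge1$, put
$$\lambda_j=s^{1-j}(1+s+\dots+s^{j-1})^2\,\lambda,\qquad\text{so that }\lambda_1=\lambda.$$

**Lemma 4.** *There are operations $G_j$ and $H_j$ on tangles such that, if $v(X)=(J,\theta)$, then*
$$v(G_jX)\doteq\big(J,\ J+\lambda_j(\theta-J)\big),\qquad v(H_jX)\doteq\big(J+\psi(1-\lambda_j)\theta,\ \lambda_j\theta\big).$$

*Proof.* Work in the Temperley–Lieb algebra on four vertical strands, with $\sigma_i=A+A^{-1}e_i$. Placing $X$ on strands $1,2$ gives $X_{12}=\eta+\theta e_1$. Let $\operatorname{cl}$ join top ends $2,3$ by a cap and bottom ends $2,3$ by a cup. Define the four-ended tangle
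$$Z=\operatorname{cl}\big(\sigma_3^{\,j}(\sigma_1\sigma_2)^{-3}\sigma_3^{-j}X_{12}\big).$$

The Jones–Wenzl idempotent on strands $1,2,3$ is
$$P=1-\frac{\delta}{\psi}(e_1+e_2)+\frac1\psi(e_1e_2+e_2e_1).$$
It is killed on either side by $e_1$ and $e_2$. The full twist $(\sigma_1\sigma_2)^{-3}$ is central in the three-strand algebra. It acts on $P$ by $A^{-6}$. It acts on $e_1$ by $A^6$, and hence also on $1-P$, which lies in the ideal generated by $e_1$. Thus
$$A^{-6}(\sigma_1\sigma_2)^{-3}=1+(t^3-1)P.$$
We also have $\sigma_3^{\,j}=A^j+b_je_3$, where $b_j=A^j(s^j-1)/\delta$. Hence $b_jb_{-j}=\lambda_j/\lambda$.

Now $X_{12}$ commutes with $\sigma_3$, and $PX_{12}=\eta P$. The map $\operatorname{cl}$ kills every product that begins or ends with $P$. It follows that
$$A^{-6}\langle Z\rangle=\operatorname{cl}(X_{12})+(t^3-1)\,\eta\, b_jb_{-j}\operatorname{cl}(e_3Pe_3).$$
Here $\operatorname{cl}(X_{12})=J[\infty]$. The element $\operatorname{cl}(e_3Pe_3)$ is $P$ with its third strand closed up, which equals
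$$\frac{\delta^2-2}{\psi}\big(\delta[\infty]-[0]\big).$$
Since $(t^3-1)(\delta^2-2)/\psi=-\lambda$, we obtain
$$A^{-6}\langle Z\rangle=(J-\delta\lambda_j\eta)[\infty]+\lambda_j\eta\,[0].$$

Set $G_jX=Z^\rho$. Up to the factor $A^6$, this operation preserves $J$ and multiplies $\eta=(J-\theta)/\delta$ by $\lambda_j$. Set $H_jX=(G_j(X^\rho))^\rho$. By (2), up to the same factor, this preserves $J+\psi\theta$ and multiplies $\theta$ by $\lambda_j$. ∎

From now on, fix a prime $p$. Put
$$\mu=\lambda^{2p-4}\lambda_p,\qquad \beta=\lambda(1-\mu),\qquad x=s^{p-1}\lambda\mu,\qquad S_n=\sum_{j=0}^{n-1}x^j.$$
Since $1+s+\dots+s^{p-1}\equiv(s-1)^{p-1}\pmod p$, we have
$$x\equiv(s^4-1)^{2p-2}\pmod p.\tag{5}$$

For $k\in\mathbf Z$, we define two composite operations, called *blocks*.

**The $G$-block with digit $k$.** Add $[p-1]$, apply $G_1^{2p-4}G_p$, add $[-k]$, apply $G_1$, and add $[k]$. On unit tangles, this acts by
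$$r\longmapsto xr+\beta+(1-\lambda)s^k.$$

**The $H$-block with digit $k$.** Add $[k]$, apply $H_1$, add $[-k]$, apply $H_1^{2p-4}H_p$, and add $[p-1]$. This acts by
$$(J,\theta)\longmapsto\big(J+\psi\theta\,(\beta+(1-\lambda)s^k),\ x\theta\big).$$

Given integers $k_0,\dots,k_{n-1}$, put
$$h=\sum_{j=0}^{n-1}x^js^{k_j}.\tag{6}$$
Applying the $G$-blocks with digits $k_{n-1},\dots,k_0$, in that order, to $[0]$ gives a unit tangle with
$$r=x^n+\beta S_n+(1-\lambda)h.\tag{7}$$
Applying the $H$-blocks with digits $k_0,\dots,k_{n-1}$, in that order, acts by
$$(J,\theta)\longmapsto\big(J+\psi\theta\,(\beta S_n+(1-\lambda)h),\ x^n\theta\big).\tag{8}$$

## 5. Expansions with monomial digits

Let $R=\mathbf F_p[s^{\pm1}]$. Unless stated otherwise, equalities and divisibility are now taken in $R$. Put
$$e=2p-2,\qquad M=4e,\qquad z=(s^4-1)^p.$$
By (5), $x=(s^4-1)^e$. So $x$ has degree $M$, and $z$ divides $x$. The *support* of a Laurent polynomial is the set of its exponents.

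The next lemma says that the sums (6) fill an entire congruence class.

**Lemma 5.** *There exist $D\ge1$ and $h_*\in\mathbf F_p[s]$ with the following property. For every $E\ge0$ and all sufficiently large $n$, every $h\in h_*+zx^DR$ with support in $[-E,Mn+E]$ has the form (6).*

*Proof.* Let
$$\mathcal D=\{(p^{2l+1}-p)/e: l\ge1\}.$$
This is an infinite set of positive integers. For $d\in\mathcal D$, the number $p+ed$ is a power of $p$, so
$$\omega_d:=s^{4(p+ed)}=1+zx^d.\tag{9}$$
Multiplying the monomial at position $j$ by $\omega_d$ therefore changes (6) by exactly $zx^{j+d}s^{k_j}$. We use small values of $d$ to match $h$ modulo $zx^n$. We then use large values of $d$ to remove the remaining error.

*Step 1: colour the positions.* Put $Q=3M$. Choose $d_1,\dots,d_Q\in\mathcal D$ with $d_{i+1}\ge2Qd_i$. There is a real number $\alpha$ with
$$\alpha d_i\in\Big[\frac{i-1}{Q},\frac iQ\Big]\pmod1\qquad(1\le i\le Q).$$
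Indeed, the $i$th condition defines closed intervals of length $1/(Qd_i)$ that repeat with period $1/d_i$. Each of them contains one of the intervals for condition $i+1$.

Give each integer $j$ the colour $\chi(j)=\lfloor M\{\alpha j\}\rfloor\in\{0,\dots,M-1\}$, where $\{\cdot\}$ is the fractional part. For any integer $\ell$, the points $\alpha(\ell-d_i)$ lie respectively in $Q$ closed arcs of length $1/Q$ that tile $\mathbf R/\mathbf Z$. A half-open arc of length $3/Q$ contains two of these arcs. Hence:

$(*)$ *For every $\ell$, each colour occurs at least twice among $\ell-d_1,\dots,\ell-d_Q$.*

Put
$$D=d_Q,\qquad h_*=\sum_{j=0}^Dx^js^{\chi(j)},\qquad C=M+4(p-1)\sum_{i=1}^Q(p+ed_i).$$
It suffices to treat integers $E\ge C$.

*Step 2: reserve some positions.* Choose $(p-1)(2E+1)$ elements of $\mathcal D$ whose pairwise differences exceed $D$. Label them by the integers in $[-E,E]$, using each label $p-1$ times. Let $n$ be any integer such that $n-d>D$ for every chosen $d$. Call the positions $n-d$ *reserved*.

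Initially, let $k_j$ be the label of $d$ if $j=n-d$ is reserved, and let $k_j=\chi(j)$ otherwise. Write
$$\Delta=h-\sum_{j<n}x^js^{k_j}$$
for the current error. The terms with $j\le D$ sum to $h_*$, and the other terms are divisible by $zx^D$. Thus $\Delta\in zx^DR$.

*Step 3: match $h$ modulo $zx^n$.* We change only unreserved digits, and we maintain $s^{k_j}\equiv s^{\chi(j)}\pmod x$ at those positions. Suppose that $\Delta\in zx^\ell R$, where $D\le\ell<n$. Write
$$\Delta\equiv zx^\ell\sum_{a=0}^{M-1}\epsilon_as^a\pmod{zx^{\ell+1}},\qquad 0\le\epsilon_a<p.$$
At most one of the positions $\ell-d_i$ is reserved. So by $(*)$, for each $a$ there is an unreserved position $j=\ell-d_i$ of colour $a$. Multiply $s^{k_j}$ by $\omega_{d_i}^{\epsilon_a}$. By (9), this adds $\epsilon_azx^\ell s^a$ to the sum, modulo $zx^{\ell+1}$. After doing this for every $a$, we have $\Delta\in zx^{\ell+1}R$.

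Carry this out for $\ell=D,\dots,n-1$. Each pair $(j,i)$ is used at most once, so every unreserved digit stays in $[0,C]$.

*Step 4: remove the error.* Now $\Delta$ is divisible by $zx^n$ and has support in $[-E,Mn+E]$. The polynomial $zx^n$ has nonzero constant term and degree at least $Mn$. Therefore
$$\Delta=zx^n\sum_{a=-E}^E\epsilon_as^a,\qquad 0\le\epsilon_a<p.$$
For each $a$, take $\epsilon_a$ reserved positions $n-d$ with label $a$, and multiply the monomial at each of them by the corresponding $\omega_d$. By (9), each change adds exactly $zx^ns^a$. The error becomes zero. ∎

Put $c=(1-\lambda)zx^D$.

**Corollary 6.** *There is $r_*\in R$ such that every element of $r_*+cR$ is the reduction of $r(T)$ for some unit tangle $T$.*

*Proof.* The ring $R/cR$ is finite. So $x^n+\beta S_n+(1-\lambda)h_*$ lies in a single class $r_*+cR$ for infinitely many $n$. Fix $r$ in this class. For each such $n$, equation (7) has a solution $h\in h_*+zx^DR$. Its support lies in $[-E,Mn+E]$, with $E$ independent of $n$. Take $n$ large and apply Lemma 5. ∎

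## 6. Approximation at the special roots of unity

Put
$$\pi=(s-1)\lambda\varphi=(s^3-1)\lambda.$$
Up to units, $\Phi=(s+1)^2(s^2+1)\varphi\psi=\kappa_\pm\pi$. In particular, $\Phi$ divides $\psi\pi^2$.

**Lemma 7.** *Let $r_0\in1+\pi R$, let $N\ge1$, and let $g\in R$ be coprime to $\pi$. There is a unit tangle $T$ such that $r(T)\equiv1\pmod\lambda$ over $\mathbf Z$, while in $R$*
$$r(T)\equiv r_0\pmod{\pi^N},\qquad r(T)\equiv0\pmod g.$$

*Proof.* Write $\pi^N=\pi_1\pi_2$, where $\pi_1$ divides $\lambda^l$ for some $l\ge1$ and $\pi_2$ is coprime to $\lambda$.

Let $I_j=\lambda^j(s^3-1)R$. Then $I_1=\pi R$ and $I_1I_j\subseteq I_{j+1}$. So the image of $1+I_1$ in $R/I_l$ is a finite group. It is filtered by the images of $1+I_j$, with successive quotients $I_j/I_{j+1}\cong R/\lambda R$.

For $a=1,2,3$, the elements
$$r(G_1^{\,j}[3a])=1+\lambda^j(s^{3a}-1)$$
have images $1$, $1+s^3$ and $1+s^3+s^6$ in the $j$th quotient. These span $R/\lambda R$, because $s^3\equiv s^{-1}\pmod\lambda$. Hence some sum $T_1$ of the tangles $G_1^{\,j}[3a]$, with $j\ge1$, has $r(T_1)\equiv r_0\pmod{I_l}$.

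Next, adding $[-k]$, applying $G_1$ and adding $[k]$ acts by $r\mapsto\lambda r+(1-\lambda)s^k$. Iterating this from $[0]$ realizes every finite sum
$$r(T_2)=1+(1-\lambda)\sum_{j\ge0}\lambda^j(s^{k_j}-1).$$
Allow $k_j\ne0$ only at the infinitely many $j\ge l$ with $\lambda^j\equiv1\pmod{\pi_2g}$. Then $r(T_2)\equiv1\pmod{\lambda^l}$. The elements $s^k-1$ additively generate $(s-1)R$, and $1-\lambda=-s\varphi$. So modulo $\pi_2g$, the value $r(T_2)$ can be any element of $1+(s^3-1)R$.

Both $r_0$ and $r(T_1)$ lie in $1+\pi R$, and $s^3-1$ is invertible modulo $g$. We may therefore arrange that $r(T_2)\equiv r_0/r(T_1)\pmod{\pi_2}$ and $r(T_2)\equiv0\pmod g$. Take $T=T_1+T_2$. ∎

**Proposition 8.** *Let $f$ be admissible, let $N\ge2$, and let $W_0\in R$ satisfy $W_0\equiv f\pmod\Phi$. There is a tangle $X$ such that $\operatorname{Den}X$ is a knot and the following holds. Write $v(X)\doteq(W,\theta_X)$ with $W=V_{\operatorname{Den}X}$. Then, in $R$:*

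1. *$W\equiv W_0\pmod{\psi\pi^N}$;*
2. *$\theta_X\ne0$, and every common irreducible factor of $W$ and $\theta_X$ divides $\pi$.*

*Proof.* For even $k$, consider the *reference polynomials*
$$U=1+\kappa_\pm(s^k-1).$$
They are Jones polynomials of knots, by Lemma 2. At $t=i$, the value of $U$ is $i^k$. Its residues modulo $\varphi$, over $\mathbf Z$, are as follows.

| $k \bmod 3$ | $0$ | $1$ | $2$ |
|---|---|---|---|
| with $\kappa_+$ | $1$ | $1+2s$ | $-1$ |
| with $\kappa_-$ | $1$ | $-1$ | $-1-2s$ |

Thus $(U(i),U(e^{\pi i/3}))$ takes every value in $\{\pm1\}\times\{\pm1,\pm i\sqrt3\}$.

Let $\tau$ be the Jones polynomial of the trefoil $\operatorname{Den}[1/3]$. It is admissible, with $\tau(-1)=-3$ and $\tau\equiv\pm(1+2s)\pmod\varphi$. We claim that there are $j\ge0$, $W_1\in R$ and a reference polynomial $U$ such that
$$\tau^jW_1\equiv W_0\pmod{\psi\pi^N},\qquad W_1\equiv U\pmod\Phi.\tag{10}$$

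Let $\nu$ be the exponent in the definition of admissibility for $f$. Suppose first that $p\ne3$ or $\nu=0$. Take $j=\nu$. Then $\tau^j$ is invertible modulo $\psi\pi^N$. Choose $U$ so that $\tau^jU$ and $f$ have the same values at $i$ and $e^{\pi i/3}$. Then $\Phi$ divides $f-\tau^jU$ over $\mathbf Z$, so $W_1=\tau^{-j}W_0$ satisfies (10).

Now suppose that $p=3$ and $\nu\ge1$. Then $\varphi=(s-1)^2$, and $\Phi$ is a unit times the product of the coprime factors $(s+1)^4$, $s^2+1$ and $(s-1)^2$. The nonzero polynomial $W_0$ vanishes at $s=1$; let $j+1$ be its order there. We have $\tau=(s-1)\tau_1$, where $\tau_1$ is invertible modulo $\psi\pi^N$. Using such an inverse, put
$$W_1=\tau_1^{-j}\,W_0/(s-1)^j.$$
This has a simple zero at $s=1$. Its residues modulo the three factors of $\Phi$ are $1$, $\pm1$ and $\pm(1+2s)$ respectively. So it agrees modulo $\Phi$ with a reference polynomial. This proves (10).

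Use the sign and the integer $k$ that define $U$. Let $g$ be the largest factor of $\tau$ in $R$ that is coprime to $\pi$. For a tangle $T$ given by Lemma 7, put
$$X_1=(T+[k]+[\pm1/2])^\rho.$$
Write $r(T)=1+\pi w$ in $R$. By Lemma 2,
$$V_{\operatorname{Den}X_1}=U+s^k\kappa_\pm\pi w.$$
Since $\kappa_\pm\pi$ is a unit times $\Phi$, and Lemma 7 lets us prescribe $w$ modulo $\pi^N$, we can arrange that
$$V_{\operatorname{Den}X_1}\equiv W_1\pmod{\psi\pi^N},\qquad g\mid r(T).$$

By (2) and (3), $v(X_1)\doteq(J_1,\theta_1)$, where $u=(1+s^{\pm1})s^kr(T)$ and
$$(1-s)J_1=s+s^{-1}+\psi u,\qquad (1-s)\theta_1=s+s^{-1}-u.$$
The combination $J_1+\psi\theta_1$ is a unit times $(s-1)(s^2+1)$. So every common irreducible factor of $J_1$ and $\theta_1$ divides $\pi$. Since $g\mid u$, the polynomial $\theta_1$ is coprime to $g$. Over $\mathbf Z$, it takes the value $-1$ at $s=-1$, so it is nonzero in $R$.

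Finally, let $X$ be the sum of $X_1$ and $j$ copies of $[1/3]$. Then $W=\tau^jV_{\operatorname{Den}X_1}$, and $\theta_X$ is a unit times $\varphi^j\theta_1$. Both conclusions follow. ∎

## 7. Proof of Theorem B

Let $f$ be admissible. We construct the knot as
$$K=\operatorname{Num}(X+Y+T).$$
The tangle $X$ will come from Proposition 8. The tangles $Y$ and $T$ will supply the two unknowns of a linear equation over $R$.

### The polynomial of $K$

Start with $[1]$ and apply $H_3H_p$. Since $1+\psi s=s(1-s)$, the result has pair
$$\big(s(1-s)-\psi\theta_0,\ \theta_0\big),\qquad \theta_0=s\lambda_3\lambda_p.$$
Apply $n$ $H$-blocks, with digit sum $h$ as in (6), and then apply $H_3$ once more. Call the result $Y$. By (8), over $\mathbf Z$,
$$v(Y)\doteq\Big(s(1-s)+\psi\theta_0\big(\gamma_n+(1-\lambda)h\big),\ \ \lambda_3x^n\theta_0\Big),$$
where $\gamma_n=-1+\beta S_n+(1-\lambda_3)x^n$ does not depend on the digits.

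Suppose that $\operatorname{Den}X$ is a knot with Jones polynomial $W$, and write $v(X)\doteq(W,\theta_X)$. Let $T$ be a unit tangle with $r(T)=r$. Put
$$B=\frac{\psi\theta_0}{s(1-s)}.$$
By (1) and (2), the bracket of $K$ is $\doteq$ the right-hand side of
$$V_K=W+B\Big(W\big(\gamma_n+(1-\lambda)h\big)+\theta_X\lambda_3x^nr\Big).\tag{11}$$
The rational function $B\in\mathbf Q(t)$ vanishes to order at least two at $t=1$. So by Lemma 1, $K$ is a knot and (11) holds exactly.

Now reduce modulo $p$. Then $B$ becomes a unit times $\psi\lambda^2\varphi^2(s-1)^{2p-3}$. In particular, $B$ lies in $R$ and is divisible by both $\Phi$ and $\psi\pi$. Substitute
$$h=h_*+zx^Da,\qquad r=r_*+cb\qquad(a,b\in R).$$
Equation (11) becomes
$$V_K=WU_n+B\theta_X\lambda_3x^nr_*+Bc\,\big(Wa+\theta_X\lambda_3x^nb\big),\tag{12}$$
where $U_n=1+B(\gamma_n+(1-\lambda)h_*)$.

### Choosing $X$

Let $o$ be the order of vanishing at $s=1$ of the reduction of $f$. This is finite, since $f$ takes the value $1$ at $t=1$. By admissibility, $f$ is coprime to $\lambda$ in $R$. It is also coprime to $\varphi$ unless $p=3$, in which case $\varphi=(s-1)^2$. So $s-1$ is the only irreducible factor of $\pi$ that can divide $f$.

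Choose $N\ge o+2$ so that $Bc(s-1)^o$ divides $\psi\pi^N$. The ring $R/\psi\pi^NR$ is finite. Hence there is an infinite set $\mathcal N$ of integers $n$ on which $U_n$ has a constant residue $U_*$ modulo $\psi\pi^N$. Since $U_n\equiv1\pmod B$, this residue is invertible and is congruent to $1$ modulo $\Phi$.

Apply Proposition 8 with $W_0\equiv fU_*^{-1}\pmod{\psi\pi^N}$. This fixes a tangle $X$, independent of $n$, such that
$$WU_n\equiv f\pmod{\psi\pi^N}\qquad(n\in\mathcal N).\tag{13}$$

### Choosing $Y$ and $T$

Every common irreducible factor of $W$ and $\theta_X\lambda_3x^n$ divides $\pi$. By (13), the only such factor that can divide $W$ is $s-1$, and its multiplicity in $W$ is $o$. Since $R$ is a principal ideal domain,
$$(s-1)^o\in WR+\theta_X\lambda_3x^nR.\tag{14}$$

For large $n$, the polynomial $c(s-1)^o$ divides $\lambda_3x^n$. Together with (13), this shows that, for large $n\in\mathcal N$,
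$$f-WU_n-B\theta_X\lambda_3x^nr_*\ \in\ Bc\,(s-1)^oR.$$
By (14), there are therefore $a,b\in R$ for which the right-hand side of (12) equals $f$.

We may change $a$ by any multiple of $\theta_X\lambda_3x^n$ and adjust $b$ to compensate. Since $\theta_X\ne0$, we may thus take $a$ to be an ordinary polynomial of degree less than $Mn+\operatorname{span}(\theta_X\lambda_3)$. Then $h=h_*+zx^Da$ has support in $[0,Mn+E]$, where $E$ does not depend on $n$.

Take $n\in\mathcal N$ sufficiently large. Lemma 5 gives digits realizing $h$, and hence the tangle $Y$. Corollary 6 gives a unit tangle $T$ realizing $r=r_*+cb$. By (12), $V_K\equiv f\pmod p$.

Taking connected sums of $K$ with the prime knots of Theorem A gives infinitely many knots with the same polynomial modulo $p$. This proves Theorem B. ∎

### Proof of Corollary C

By Theorem B, the Jones polynomials modulo $p$ form a union of full residue classes modulo $\Phi$. If $b-a\ge7$, each class contains exactly $p^{b-a-7}$ polynomials supported in $[a,b]$. It remains to count the classes.

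For $p=2$, there are eight, listed in [ABF, §4]. For odd $p$, the factors $(t-1)^2(t^2+t+1)$, $t^2+1$ and $t^2-t+1$ are pairwise coprime. The allowed residues modulo these factors are $1$, $\pm1$ and $\pm(2t-1)^\nu$ respectively. Since $(2t-1)^2\equiv-3\pmod{t^2-t+1}$, the last set has $5$ elements if $p=3$, and $2\,|\langle-1,3\rangle|$ elements if $p\ge5$. This gives the stated values of $N_p$.

Finally, $\Phi$ divides $(t^{12}-1)^p=t^{12p}-1$ in $R$. So $t^{12p}$ lies in the class of $1$. ∎
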